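\documentclass[11pt]{amsbook}
\usepackage{amsmath,amssymb}
\title{The genus of $V_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F46, 37P45}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}[section]{Theorem}
\newtheorem{lemma}[section]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\frontmatter
\begin{abstract}
Let $V_n$ be the curve of quadratic rational maps with a marked critical point of period $n$. We show that its Euler characteristic is $\frac23\nu-\eta$, where $\nu$ and $\eta$ are the numbers of polynomials and of type II centres in $V_n$, both of which are explicit. We also count the punctures, and so determine the genus for every $n$. The genus is asymptotic to $(0.0937\ldots)\,n2^n$, and for $n\ge6$ every component has genus at least two. The results are proved for bicritical maps of every degree.
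\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

\section{The setting}
Fix $d\ge2$. A rational map of degree $d$ is \emph{bicritical} if it has just two critical points, as every quadratic map does. For $n\ge3$, let $V_n$ be the set of M\"obius conjugacy classes of bicritical maps of degree $d$, with numbered critical points $c_1,c_2$, such that $c_1$ has exact period $n$. This is a smooth affine curve. For $d=2$ it is birational to Milnor's curve $\mathrm{Per}_n(0)$ \cite{M}, and it is the slice on which Rees's description of parameter space is built \cite{R1}.

Rees's study of Wittner captures \cite{R3} takes place in $V_3$, and rests on the fundamental domain of \cite{R2}. That construction starts from two facts: $V_3$ is a twice punctured sphere, and it contains two centres of type II. For larger $n$, one first has to know what surface $V_n$ is. We compute its Euler characteristic, its number of punctures and its genus. It turns out that the type II centres govern the topology for every $n$.

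\section{Counting centres}
Write $[j]=(d^j-1)/(d-1)$, and let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. For $n\ge2$ put
$$\nu(n)=\sum_{k\mid n}\mu(n/k)[k-1].$$
This is the number of unicritical polynomials with critical period $n$, up to conjugacy. A \emph{type II centre} is a point of $V_n$ for which $c_2$ lies in the cycle of $c_1$. Let $\eta(n)$ be the number of these. For $q\ge2$ and $j,k\ge1$ define
\begin{align*}
\nu_q(j)&=\sum_{i=2}^j d^{j-i}\bigl(\one_{q\mid i}-\one_{q\mid i-1}\bigr),\\
I(j,k)&=1+d[j-1]+d[k-1]+\tfrac{(2d+1)(d-1)}2[j-1][k-1]\\
&\qquad-\tfrac{d+1}2\sum_{q\ge2}\varphi(q)\nu_q(j)\nu_q(k).
\end{align*}
The last sum is finite, because $\nu_q(j)=0$ for $q>j$.

\section{Words}\label{words}
A \emph{word of type $q$ and length $n$} is a sequence $\mathbf a=(\beta_j,a_j)_{j\in\Z/n}$ in $\Z/q\times\Z/d$, with $\beta_0=0$, $\beta_1=1$ and $a_0=0$, in which every index $j$ is of one of three kinds:
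\begin{itemize}
\item \emph{ordinary}: $\beta_j\ne0$, $\beta_{j+1}=\beta_j+1$ and $a_j=0$;
\item a \emph{fold}: $\beta_j=0$ and $\beta_{j+1}=1$;
\item a \emph{jump}: $\beta_j=0$, $\beta_{j+1}\neq1$ and $a_j\ne0$.
\end{itemize}
A divisor $p$ of $n$ is a \emph{period} of $\mathbf a$ if $\beta_{j+p}=\beta_j$ for all $j$, and $a_{j+p}=a_j$ whenever $p\nmid j$. The word is \emph{primitive} if $n$ is its only period. Let $\mathcal W_q(n)$ be the set of primitive words of type $q$ and length $n$.

If $\beta_i\ne\beta_j$, put $\delta_k(i,j)=-\frac12$ for all $k\ge0$. If $\beta_i=\beta_j$, put $\delta_0(i,j)=0$ and
\begin{equation}\label{rec}
\delta_{k+1}(i,j)=\begin{cases}
\delta'&\text{if $i,j$ are ordinary},\\
1+\delta'&\text{if $i,j$ are jumps and $a_i=a_j$},\\
\tau/d+\one_{a_i=a_j}(\delta'-\tau)&\text{if $i,j$ are folds},\\
0&\text{otherwise},
\end{cases}
\end{equation}
where $\delta'=\delta_k(i+1,j+1)$ and $\tau=\min\{\delta_k(i+1,1),\delta_k(j+1,1)\}$. For each fold $j$ let $\ell_j=\lim_k\delta_k(j,0)$. We shall see that, for a primitive word, this sequence is eventually constant if $j\ne0$, and that
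\begin{equation}\label{l0}
\ell_0=\frac{\#\{\text{jumps}\}}{d-1}-\sum_{j\ne0}\ell_j .
\end{equation}
Let $e(\mathbf a)$ be the least common denominator of the $\ell_j$ with $j\neq0$, together with $\frac12$ if $q\ge3$. Define $e^+(\mathbf a)$ in the same way, including $\ell_0$.

Write $N(V_n)$ for the number of punctures of $V_n$. Define $g(V_n)$ by $2-2g(V_n)=\chi(V_n)+N(V_n)$, so that it is the genus when $V_n$ is connected. The main results are as follows.

\begin{theorem}\label{A}
For all $d\ge2$ and $n\ge3$,
$$\chi(V_n)=\frac d{d+1}\,\nu(n)-(d-1)\,\eta(n),$$
and
$$\eta(n)=\frac1{d+1}\sum_{k\mid n}\mu(n/k)\,\frac nk\sum_{j=1}^{k-1}I(j,k-j).$$
\end{theorem}

\begin{theorem}\label{B}
For all $d\ge2$ and $n\ge3$,
$$N(V_n)=\sum_{q\ge2}\varphi(q)\Bigl(\sum_{\mathbf a\in\mathcal W_q(n)}\frac1{e(\mathbf a)}+(d-1)\sum_{\substack{p\mid n\\ p<n}}\nu(n/p)\sum_{\mathbf a\in\mathcal W_q(p)}\frac1{e^+(\mathbf a)}\Bigr).$$
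Moreover $N(V_n)=o(d^n)$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{C}
As $n\to\infty$,
$$g(V_n)=\frac{d-1}2\,\eta(n)-\frac{d\,\nu(n)}{2(d+1)}+o(d^n)=\frac{d-1}2\,\kappa_d\,nd^n+O(d^n),$$
where
$$\kappa_d=\frac1{2d^2}\Bigl(\frac{2d+1}{d^2-1}-(d-1)^2\sum_{q\ge2}\frac{\varphi(q)}{(d^q-1)^2}\Bigr)>0.$$
If $X$ is any component of $V_n$, then the number $\nu(X)$ of polynomials in $X$, counted with multiplicity, is positive, and
$$2g(X)-2\ \ge\ \frac{(d-1)(n-1)-2d}{d+1}\,\nu(X).$$
\end{theorem}

\section{The quadratic case}\label{table}
For $d=2$ we have $\kappa_2=0.1875\ldots$, and the first values are these.
$$\begin{array}{c|rrrrrr}
n&3&4&5&6&7&8\\ \hline
\nu&3&6&15&27&63&120\\
\eta&2&6&20&46&128&290\\
\chi&0&-2&-10&-28&-86&-210\\
N&2&4&10&18&40&74\\
g&0&0&1&6&24&69
\end{array}$$
The column $n=5$ agrees with the description of $V_5$ in \cite{RS} as an elliptic curve with ten punctures. Stimson \cite{S} treated small periods by other means; we have not been able to compare the later columns with that thesis.

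For $n\ge6$, every component has genus at least two. A curve of genus at least two has finitely many points over any number field \cite{F}. So for each $n\ge6$ and each number field $K$, the quadratic maps over $K$ with a $K$-rational critical point of period $n$ fall into finitely many conjugacy classes over $\C$.

\section{Earlier work, and the cubic case}
For cubic polynomials with a periodic critical point, Bonifant, Kiwi and Milnor \cite{BKM} found the Euler characteristic. DeMarco and Schiff \cite{DS} gave an algorithm for the number of punctures, based on the tableaux of Branner and Hubbard \cite{BH}. Theorems \ref{A} and \ref{B} are the counterparts for rational maps. We take from \cite{BKM} the idea of comparing a derivative in the parameter with the product of derivatives along the critical orbit. The recursion (\ref{rec}) is a form of tableau.

At a puncture of $V_n$ neither critical point escapes. Instead, an iterate of the map has a parabolic limit after rescaling. This was found by Stimson \cite{S} and Epstein \cite{E1}, and Kiwi \cite{K} described the resulting dynamics over Puiseux series. We derive what we need of that picture directly, in every degree. The main new step is Theorem \ref{key}, which gives transversality at every puncture, however often the critical orbit returns. Chapter \ref{ch2} adapts the method of Thurston and Epstein \cite{E2}.

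For $d=2$, the number $\eta(n)$ was computed by Kiwi and Rees \cite{KR}, and $\kappa_2$ is the mass of the bifurcation measure \cite{GOV}. We know of no written formula for $\chi(V_n)$, $N(V_n)$ or $g(V_n)$ for general $n$, although we have an unconfirmed recollection that Kiwi announced one for the quadratic Euler characteristic in lectures.

We neither prove nor use that $V_n$ is connected; see \cite{Ra} on that question. The formula for $N(V_n)$ is a sum over roughly $d^n$ words, and is not a closed form. The problem in \cite{R3} of bounding the multiplicity of the capture map is not addressed.

\section{Organisation of the paper}
Chapter \ref{ch2} gives a normal form and two transversality lemmas over $\C$. Chapter \ref{ch3} locates the punctures and describes the dynamics there. Theorem \ref{A} is proved in Chapter \ref{ch4}, and Theorems \ref{B} and \ref{C} in Chapter \ref{ch5}.

\chapter{Transversality}\label{ch2}

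\section{A normal form}
If $c_1$ is not fixed, a bicritical map is conjugate to
$$f(w)=v+\frac1{w^d+b},\qquad c_1=\infty,\quad c_2=0 .$$
The pair $(v,b)\in\C^2$ is unique up to $(v,b)\mapsto(\lambda v,\lambda^{-1}b)$ with $\lambda^{d+1}=1$. Let $\widetilde V_n\subset\C^2$ be the set where $\infty$ has exact period $n$. The origin lies in $\widetilde V_2$, so for $n\ge3$ the map $\widetilde V_n\to V_n$ is an unbranched covering of degree $d+1$.

Write $x_j=f^j(\infty)=A_j/C_j$, where $A_1=v$, $C_1=1$ and
$$C_{j+1}=A_j^d+bC_j^d,\qquad A_{j+1}=vC_{j+1}+C_j^d .$$
The polynomials $A_j$ and $C_j$ have no common zero. They are monic in $v$, of degrees $d[j-1]+1$ and $d[j-1]$. Since $C_{j+1}=C_j^d/(x_{j+1}-v)$,
\begin{equation}\label{prod}
C_j=\prod_{i=2}^j(x_i-v)^{-d^{j-i}} .
\end{equation}
Near $\widetilde V_n$, the polynomial $C_n$ is a nonvanishing multiple of $\Phi=x_{n-1}^d+b$.

\begin{lemma}\label{noinv}
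Let $g$ be bicritical, and let $Q\neq0$ be a meromorphic quadratic differential with poles in a finite set $Y$. Suppose that one of the following holds.
\begin{itemize}
\item[1.] $Y$ is a cycle and all poles are simple.
\item[2.] $g(z)=z+O(1)$ at $\infty$, $g$ is injective on $Y\setminus\{\infty\}$, and all poles are simple except for a possible double pole at $\infty$.
\end{itemize}
Then $g_*Q\ne Q$.
\end{lemma}
\begin{proof}
Suppose that $g_*Q=Q$. In case 1 we have $\int|g_*Q|=\int g_*|Q|$. In case 2,
$$\int_{|z|<R}\bigl(g_*|Q|-|g_*Q|\bigr)\le\int_{R<|z|<R+O(1)}|Q|\longrightarrow0$$
as $R\to\infty$. So in both cases the $d$ terms of $g_*Q$ have the same argument everywhere. Their ratios are holomorphic and positive, hence constant, and so $g^*Q$ is a constant multiple of $Q$.

Every noncritical preimage of a pole is therefore a pole of the same order. This excludes a double pole at $\infty$, so $Q$ has at least four poles. One of them is neither $\infty$ nor a critical value. Its $d$ preimages are poles, which contradicts injectivity.
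\end{proof}

We shall use that a quadratic differential with at most three poles, all simple, is zero. Also, pushing forward a simple pole gives at most a simple pole. At a finite noncritical point $x$ with finite image, the residue is divided by $g'(x)$.

\begin{lemma}\label{smooth}
On $\widetilde V_n$ we have $d\Phi\ne0$. At a point of $\widetilde V_n$ where $x_j=0$, with $0<j<n$, the differentials $d\Phi$ and $dx_j$ are independent.
\end{lemma}
\begin{proof}
Suppose that $\Psi=\lambda_1\Phi+\lambda_2x_j$ has zero differential at a point, where $(\lambda_1,\lambda_2)\ne0$ and $\lambda_2=0$ unless $x_j=0$. For $0<i<n$, let $R_i$ be the derivative of $\Psi$ with respect to a displacement of $x_i$, propagated along the later orbit. Then $R_i=R_{i+1}f'(x_i)$ when $x_i\ne0$ and $i<n-1$. The $R_i$ are not all zero, for otherwise $\lambda_2=0$, $x_{n-1}=0$ and $\partial_b\Psi=\lambda_1\ne0$.

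We have $\sum R_i=\partial_v\Psi=0$. In the larger family $v+\gamma/(w^d+b)$, both $\Phi$ and $x_j$ are homogeneous when $v,b,\gamma$ have weights $1,d,d+1$. Euler's identity gives $0=\partial_\gamma\Psi=\sum R_i(x_i-v)$. Hence
$$Q=\sum_i\frac{R_i\,dw^2}{w-x_i}$$
has at most a simple pole at $\infty$. The poles of $f_*Q-Q$ are simple and lie in $\{v,f(0),\infty\}$. So $f_*Q=Q$, contrary to Lemma \ref{noinv}.
\end{proof}

A displacement at a critical point has no effect to first order. So on $\widetilde V_k$, for $k\mid n$, the differentials of $1/x_n$ and $1/x_k$ agree. It follows that $C_n=0$ is a smooth reduced curve, the disjoint union of the $\widetilde V_k$ with $1<k\mid n$. By M\"obius inversion, $b:\widetilde V_n\to\C$ is a finite map of degree $d\,\nu(n)$.

\section{The parabolic family}
For $T\in\C$ put
$$H(Z)=\frac{dZ^d}{Z^d-(Z-1)^d},\qquad G=H+T .$$
The critical points of $G$ are $0$ and $1$. There are $d-1$ finite poles, and $G(Z)=Z+O(1)$ at $\infty$. The basin of this parabolic point contains an infinite critical orbit, so \emph{the two critical orbits of $G$ are never both finite}. By induction, $T\mapsto G^k(0)$ is a rational function of degree $d^{k-1}$.

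\begin{lemma}\label{parab}
Suppose that $G^m(0)$ is $0$ or a finite pole, with $m\ge1$ least. Then
$$\Sigma_G=\sum_{i=0}^{m-1}\frac1{(G^i)'(T)}\ne0 .$$
\end{lemma}
\begin{proof}
The points $Z_i=G^i(0)$, $1\le i\le m$, are distinct. None is $1$, since the orbit of $1$ is infinite. Put
$$Q=\sum_{i=1}^m\frac{dZ^2}{(G^{i-1})'(T)\,(Z-Z_i)} .$$
If $\Sigma_G=0$, then $Q$ has at most a double pole at $\infty$. Its leading term cancels in $G_*Q-Q$, because the multiplier is $1$. So the poles of $G_*Q-Q$ are simple and lie in $\{G(0),G(1),\infty\}$. Hence $G_*Q=Q$, contrary to Lemma \ref{noinv}.
\end{proof}

We also need Gleason's lemma. If $0$ has exact period $k$ under $g(\xi)=\xi^d+c$, then
\begin{equation}\label{gleason}
\sum_{l=0}^{k-1}\frac1{(g^l)'(c)}\ne0 .
\end{equation}
Indeed, $(g^{k-1})'(c)$ times this sum is $\partial_c\,g^k(0)$, an algebraic integer congruent to $1$ modulo $d$.

\chapter{The dynamics at a puncture}\label{ch3}

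\section{Puiseux series}
Let $\K$ be the field of Puiseux series in $1/b$, with $\log|b|=1$. We write $x\equiv y$ for $|x-y|<1$, and $x\sim y$ for $x/y\equiv1$. The \emph{reduction} of $x$, when $|x|\le1$, is the complex number congruent to it. We use three standard facts \cite{Be}.
\begin{itemize}
\item If a rational function $F$ has no pole or critical point on a disc, then it is a similarity there, and $F'(x)\sim F'(x')$ for all $x,x'$ in the disc.
\item If a rational function maps the closed unit disc into itself, its reduction there is a polynomial. If this is nonconstant, its degree is the number of zeros in the disc.
\item If a polynomial has absolute value $cr^k$ whenever $|s-s_0|=r\in(r_1,r_2)$, then it has $k$ zeros with $|s-s_0|\le r_1$.
\end{itemize}

A \emph{root} of $C_n$ or $A_j$ means a zero $v\in\K$. Each union $\widetilde X$ of components of $\widetilde V_n$ has its own set of roots. If a regular function $y$ on $\widetilde X$ has finitely many zeros, then their number is the degree of the norm of $y$, a polynomial in $b$. Thus
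\begin{equation}\label{zeros}
\#\{\text{zeros of }y\}=\sum_{\text{roots of }\widetilde X}\log|y| .
\end{equation}

For each of the $d$ solutions of $u^d=-b$, choose $t$ with $t^2u^{d+1}=-1/d$. Put $\eps=|t|^2<1$, so that $\log|u|=1/d$ and $\log\eps=-(d+1)/d$. The substitution $w=u(1+tz)$, $v=u(1+ts)$ conjugates $f$ to
$$F(z)=F_s(z)=s+h(z),\qquad h(z)=\frac{-dt}{(1+tz)^d-1},$$
with $c_1=\infty$ and $c_2=-1/t$. Write $z_j=F^j(\infty)$, so that $z_1=s$ and $x_j-v=ut(z_j-s)$. For $|z|<1/|t|$,
\begin{equation}\label{approx}
h(z)=-\frac1z+\frac{d-1}2\,t+O(t^2z).
\end{equation}
So $F$ is close to $M_s(z)=s-1/z$. For $|s|\le1$ this is an isometry of the chordal metric.

Let $\theta\in(0,1)$ be rational with denominator $q$. For $s_0=2\cos\pi\theta$, the map $M=M_{s_0}$ has order $q$. Let $\Delta(u,\theta)$ be the disc $|s-s_0|\le|t|$. We call $q$ its \emph{type}. Regarded as sets of values of $v$, these discs are disjoint.

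\begin{lemma}\label{roots}
Each disc of type $q$ contains $\nu_q(j)$ roots of $C_j$ and $\nu_q(j)$ roots of $A_j$, with multiplicity. There are no other roots of $C_j$. There is one other root of $A_j$, and it satisfies $|v|\le1/|b|$.
\end{lemma}
\begin{proof}
Define $U_{-1}=0$, $U_0=1$ and $U_i=sU_{i-1}-U_{i-2}$. Then $M_s^i(\infty)=s-U_{i-2}/U_{i-1}$ and $U_{i-1}(2\cos\pi\theta)=\sin i\pi\theta/\sin\pi\theta$. So $U_{i-1}$ has a simple zero at $s_0$ if $q\mid i$, and no zero there otherwise.

Let $|t|<r=|s-s_0|<1$. By (\ref{approx}) and induction, $z_i$ is within chordal distance $|t|$ of $M_s^i(\infty)$. Hence, for $i\ge2$, the value of $|z_i-s|$ is $1/r$ if $q\mid i$, is $r$ if $q\mid i-1$, and is $1$ otherwise. By (\ref{prod}), $|C_j|$ is a constant times $r^{\nu_q(j)}$. The same holds for $A_j=x_jC_j$, because $|x_j|=|u|$. This gives the first claim.

Since $\sum_{q\mid i,\,q\ge2}\varphi(q)=i-1$, we have
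\begin{equation}\label{total}
\sum_{q\ge2}\varphi(q)\nu_q(j)=[j-1].
\end{equation}
So the discs contain $d[j-1]$ roots of each polynomial. Finally, if $|v|<|u|$ then $|x_i-v|=1/|b|$ for all $i\ge2$. So for $1/|b|<|v|<|u|$, $|A_j|$ is a constant times $|v|$. This gives the remaining root.
\end{proof}

\section{A cycle of balls}\label{balls}
Fix $s\in\Delta=\Delta(u,\theta)$. We measure distances by
$$\|z,z'\|=\frac{|z-z'|}{|t|\max(1,|z|)\max(1,|z'|)},$$
and write $D(z,r)$ for a closed ball. For $i\in\Z/q$, let $B_i=D(M^i(\infty),1)$, and let $B=\bigcup B_i$. Points in different balls $B_i$ are at distance $\eps^{-1/2}$. A \emph{class} is an open ball of radius $1$ in $B$.

The coordinates $Z=-1/(tz)$ on $B_0$ and $Y=(z-s)/t$ on $B_1$ are isometries onto the closed unit disc. The critical points $c_1,c_2$ are $Z=0,1$, and $h=tH(Z)$. The $d-1$ classes of $B_0$ which contain a pole of $H$ are called \emph{polar}. The map $F$ acts as follows.
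\begin{itemize}
\item[1.] Outside $B_0$, by (\ref{approx}), $F$ is within distance $1$ of $M$. So it maps the complement of $B$ into itself. It maps $B_i$ isometrically onto $B_{i+1}$ for $i\ne0$.
\item[2.] The non-polar classes of $B_0$ are mapped into $B_1$, by $Y=H(Z)$.
\item[3.] No point of a polar class is mapped into $B_1$. On such a class $1/H$ is an isometry. So $F$ multiplies distances by $1/\eps$ between points whose images lie in $B$.
\end{itemize}
We have $M^{q-2}=M^{-2}$, whose derivative at $s_0$ is $1$. So, by (\ref{approx}), the map $F^{q-1}:B_1\to B_0$ reduces to a translation $Z\equiv Y+T$ with $T\in\C$. Differentiating in $s$ shows that
$$T\equiv\alpha\,\frac{s-s_0}t+\text{constant},\qquad\alpha=\sum_{k=0}^{q-2}\frac1{(M^k)'(s_0)} .$$
Here $\alpha>0$, because $M$ is real and increasing. Thus $T$ determines the class of $s$, and on the non-polar classes of $B_0$ the map $F^q$ reduces to $G=H+T$.

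\begin{lemma}\label{passive}
If $s\in\Delta$ is a root of $C_n$ or $A_j$, then the $G$-orbit of $1$ contains neither $0$ nor $\infty$.
\end{lemma}
\begin{proof}
The $F$-orbit of $c_1$ reaches $c_1$ or $c_2$, and stays in $B$ until then. So the $G$-orbit of $0$ reaches $0$, $1$ or $\infty$. If the lemma failed, both critical orbits of $G$ would be finite.
\end{proof}

\section{Radii}\label{radii}
Call $z\in B$ \emph{regular} if $F(z)\in B$ and $z$ is not in the class of $c_2$. If $s$ is a root of $C_n$, then every $z_j$ is regular, by Lemma \ref{passive}. A regular point is \emph{ordinary} if it is outside $B_0$, a \emph{jump} if it is in a polar class, and a \emph{fold} otherwise. At a fold, put $\zeta(z)=|Z(z)|$. Then $|H|=\zeta^d$ and $|H'|=\zeta^{d-1}$. For the three kinds of point, in that order, define
$$\psi_z(r)=r,\qquad \psi_z(r)=r/\eps,\qquad \psi_z(r)=r\max(r,\zeta(z))^{d-1}.$$
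If $\psi_z(r)<1$, then $F$ maps $D(z,r)$ into $D(F(z),\psi_z(r))$. It is a similarity onto that ball unless $c_1\in D(z,r)$. The same holds for open balls when $\psi_z(r)\le1$.

\chapter{The Euler characteristic}\label{ch4}

\section{Derivatives along the critical orbit}
Let $s\in\Delta$ be a root of exact period $n$. Write $\psi_i=\psi_{z_i}$, and $\zeta_i=\zeta(z_i)$ at folds. For $0\le j<n$ put
$$\Lambda_j=\prod_{i=1}^j\psi_i'(0).$$
For $j\le n-2$ we have $|(F^j)'(s)|=\Lambda_j\max(1,|z_{j+1}|)^2$. If the orbit has a jump, let $qm$ be the index of the first one. Otherwise put $m=n/q$.

\begin{lemma}\label{growth}
We have $\Lambda_j\ge1$ for $0\le j<n$. Suppose that $\Lambda_p=1$ for some $p$ with $qm\le p<n$, and take the least such $p$. Then $z_p$ is a fold with $\zeta_p<1$. The map $F^{p-1}$ is a similarity from $E=D(z_1,\zeta_p^d)$ onto $D(c_1,\zeta_p)$, and no earlier image of $E$ contains $c_1$.
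\end{lemma}
\begin{proof}
We use induction on $j$. Let $r$ be the largest number such that the radii $r_i=\Lambda_{i-1}r$ satisfy $r_i\le1$ for $i\le j+1$, and $r_i\le\zeta_i$ at all folds $1\le i\le j$. Then $r_{i+1}=\psi_i(r_i)$ for $i\le j$.

Suppose first that some $r_i$ is $1$. Then $z_i$, if $i\le j$, is neither a jump nor a fold with $\zeta_i<1$. So all later radii are $1$, and $\Lambda_j=1/r\ge1$. If $j\ge qm$, then $r\le\eps$ and $\Lambda_j>1$.

Otherwise $F$ maps $D(z_l,r_l)$ into $D(z_{l+1},r_{l+1})$ for $l\le j$, and $r_i=\zeta_i$ for some fold $i\le j$. Then $\zeta_i^d=\Lambda_ir$. If $\Lambda_i<1$, then
$$F^i\bigl(D(c_1,\zeta_i)\bigr)\subset F^{i-1}\bigl(D(z_1,\Lambda_ir)\bigr)\subset D(z_i,\Lambda_i\zeta_i).$$
The last ball lies in $D(c_1,\zeta_i)$ and does not contain $c_1$. This is impossible, since $c_1$ is periodic. So $\Lambda_i\ge1$.

Since $c_1\in D(z_i,r_i)$, we have $z_l\in D(z_{i+l},r_{i+l})$ for $1\le l\le j-i$. So $z_l$ and $z_{i+l}$ are of the same kind, and $\zeta_l\le\zeta_{i+l}$ if they are folds. Hence
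$$\Lambda_j\ge\Lambda_i\Lambda_{j-i}\ge1 .$$
This proves the first claim. It follows that $\zeta_i=1$ at every fold with $0<i<qm$.

For $j=p$ the second alternative must hold. Every fold $i$ with $r_i=\zeta_i$ then has $i>qm$ and $\Lambda_i=1$, so $i=p$. Thus $r=\zeta_p^d$, and $r_l<\zeta_l$ at all earlier folds. This proves the rest.
\end{proof}

In particular $\Lambda_j=1$ for $j<qm$, and $m$ is the integer of Lemma \ref{parab}.

\begin{theorem}\label{key}
For every root of exact period $n$, the sum
$$S=\sum_{j=0}^{n-2}\frac1{(F^j)'(s)}$$
satisfies $|S|=1$.
\end{theorem}
\begin{proof}
By Lemma \ref{growth}, every term has absolute value at most $1$. It reduces to zero if $\Lambda_j>1$ or $z_{j+1}\in B_0$. For $i<m$ and $k\le q-2$, Section \ref{balls} gives
$$(F^{qi+k})'(s)\equiv(G^i)'(T)\,(M^k)'(s_0).$$
So the terms with $j<qm$ have a sum which reduces to
\begin{equation}\label{S0}
S_0=\alpha\,\Sigma_G\ne0,
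\end{equation}
by Lemma \ref{parab}. This finishes the proof unless the integer $p$ of Lemma \ref{growth} exists.

If it does, then $F^p$ maps $E$ into itself, and $p\mid n$. On $E$ the map $F^p$ is a similarity followed by $H$ near its critical point. In a suitable affine coordinate it therefore reduces to $g(\xi)=\xi^d+c$, with $z_1$ reducing to $c$. For $l<n/p$, the derivative $(F^{lp})'(s)$ reduces to $(g^l)'(c)$, which is nonzero because $\Lambda_{lp}\ge1$. So $0$ has exact period $n/p$ under $g$.

For $k\le p-2$, the map $F^k$ has no pole or critical point on $E$. Hence
$$(F^{lp+k})'(s)\sim(g^l)'(c)\,(F^k)'(s).$$
The terms with $qm\le k\le p-1$ reduce to zero. So $S\equiv S_0\sum_{l<n/p}1/(g^l)'(c)$, which is nonzero by (\ref{gleason}).
\end{proof}

\section{Proof of the formula for $\chi$}\label{chi}
Let $X$ be a union of components of $V_n$, with preimage $\widetilde X\subset\widetilde V_n$. Let $\eta(X)$ be its number of type II centres. Let $\nu(X)$ be the degree of the function $vb$ on $X$. This counts the polynomials in $X$, because $c_2$ is fixed exactly when $vb=-1$. Every root has $\log|vb|=(d+1)/d$. So $\widetilde X$ has $d\,\nu(X)$ roots, and $\nu(X)>0$.

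The sum $S$ is unchanged by affine conjugacy. Using $f'(w)=-dw^{d-1}(f(w)-v)^2$, the chain rule gives $\partial_v\Phi=\Pi S$, where
$$\Pi=\pm d^{n-1}\prod_{i=1}^{n-1}x_i^{d-1}\prod_{i=2}^{n-1}(x_i-v)^2 .$$
The factors $x_i-v=1/(x_{i-1}^d+b)$ do not vanish. By Lemma \ref{smooth}, each $x_i$ has simple zeros. So $\Pi$ has $(d-1)(d+1)\eta(X)$ zeros on $\widetilde X$.

By Theorem \ref{key} and (\ref{zeros}), the function $\partial_v\Phi$ has the same number of zeros. Since $d\Phi\neq0$, these are the ramification points of $b:\widetilde X\to\C$, with multiplicity. The Riemann--Hurwitz formula gives $\chi(\widetilde X)=d\,\nu(X)-(d^2-1)\eta(X)$. Dividing by $d+1$,
\begin{equation}\label{chiX}
\chi(X)=\frac d{d+1}\,\nu(X)-(d-1)\,\eta(X).
\end{equation}
For $X=V_n$ we have $\nu(X)=\nu(n)$, which gives the first formula of Theorem \ref{A}.

\section{Proof of the formula for $\eta$}
We claim that $I(j,k)$ points of $\C^2$ satisfy $f^j(\infty)=0$ and $f^k(0)=\infty$. At such a point $\infty$ has some exact period $n_0$. The functions $x_j$ and $1/f^k(0)$ have the same differentials as $x_{j_0}$ and $1/x_{n_0}$, where $j_0$ is the residue of $j$ modulo $n_0$. So the two curves meet transversally, by Lemma \ref{smooth}.

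As in (\ref{prod}), the denominator of $f^k(0)$ is $E_k=\prod_{i=1}^k(f^i(0)-v)^{-d^{k-i}}$. The number of points is the degree in $b$ of the resultant of $A_j$ and $E_k$. This is the sum of $\log|E_k|$ over the roots of $A_j$.

At the root with $|v|\le1/|b|$, every $|f^i(0)-v|$ is $1/|b|$. So this root contributes $[k]$. At a root of type $q$, Lemma \ref{passive} shows that $F^i(c_2)\in B_i$ for all $i$, and that this orbit avoids the class of $c_1$ and the polar classes. So $|F^i(c_2)-s|$ is $1/|t|$ if $q\mid i$, is $|t|$ if $q\mid i-1$, and is $1$ otherwise. Hence
$$-d\log|f^i(0)-v|=\frac{d-1}2+\frac{d+1}2\bigl(\one_{q\mid i-1}-\one_{q\mid i}\bigr).$$
There are $d\,\varphi(q)\nu_q(j)$ such roots. The total is therefore
$$[k]+\sum_{q\ge2}\varphi(q)\nu_q(j)\Bigl(\frac{d-1}2[k]+\frac{d+1}2\bigl(d^{k-1}-\nu_q(k)\bigr)\Bigr).$$
By (\ref{total}), this is $I(j,k)$.

A point of $\widetilde V_{n_0}$ with $c_2$ in the cycle is counted $n/n_0$ times in $\sum_{j=1}^{n-1}I(j,n-j)$ if $n_0\mid n$, and is not counted otherwise. M\"obius inversion and division by $d+1$ complete the proof of Theorem \ref{A}. \qed

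\chapter{The punctures}\label{ch5}

\section{Roots and punctures}
From now on we fix $u$ and $t$. The discs $\Delta(u,\theta)$ then contain $\nu(n)$ roots of exact period $n$. In the coordinate $W=w/u=1+tz$, the map is
$$W\mapsto W_1-\frac{dt^2}{W^d-1},$$
and we write $W_j=x_j/u$. Near a puncture of $\widetilde V_n$, the $d$-th root $u$ of $-b$ with $v/u\to1$ is single valued. The functions $t^2$ and $W_1$ descend to $V_n$ and determine the point of $V_n$. So the punctures of $V_n$ correspond to the Galois orbits of the series $W_1$ over $\C((t^2))$. If $e(s)$ is the size of the orbit of a root $s$, then
\begin{equation}\label{Nsum}
N(V_n)=\sum_s\frac1{e(s)} .
\end{equation}
The same holds for each component.

\begin{lemma}\label{ram}
If two roots of exact period $n$ satisfy $W_j\sim W_j'$ for $1\le j<n$, and $W_j-W_1\sim W_j'-W_1'$ for $2\le j<n$, then they are equal. Moreover, $e(s)$ is the least common denominator of the numbers $\log_\eps\zeta_j$, for folds $0<j<n$, together with $\frac12$ if $q\ge3$.
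\end{lemma}
\begin{proof}
For $j\le n-2$, let $Q_j$ be the difference quotient of $-dt^2/(W^d-1)$ between $W_j$ and $W_j'$. Explicitly,
$$Q_j=\frac{(W_{j+1}-W_1)(W'_{j+1}-W'_1)}{dt^2}\sum_{i=0}^{d-1}W_j^iW_j'^{\,d-1-i}\sim F'(z_j).$$
Also $W_{n-1}=W'_{n-1}$, as these are congruent roots of unity. So
$$0=(W_1'-W_1)\,Q_1\cdots Q_{n-2}\sum_{j=0}^{n-2}\frac1{Q_1\cdots Q_j}.$$
The last sum is congruent to $S$. Hence $W_1=W_1'$, by Theorem \ref{key}.

The Galois group consists of the characters of $\mathbb Q/\Z$. A character multiplies the leading term of a series $x$ by its value at $\log_\eps|x|$. By the first part, it fixes $W_1$ exactly when it is trivial on all $\log_\eps|W_j|$ and $\log_\eps|W_j-W_1|$. At a fold, $|W_j|=|W_j-W_1|=1/\zeta_j$. At a jump both are $1$. At an ordinary point $|W_j|=1$, and $|W_j-W_1|$ is $\eps\zeta_{j-1}^d$ in $B_1$, and $\eps^{1/2}$ in the other balls. Those other balls exist, and are visited, exactly when $q\ge3$.
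\end{proof}

\section{The word of a root}
Fix $\Delta$, of type $q$. We give each regular point a \emph{letter} in $\Z/d$. Ordinary points and $c_1$ have letter $0$. The polar classes are numbered by the nonzero letters. For a fold $z\neq c_1$, put $Y=H(Z(z))$. The open disc with centre $Y$ and radius $|Y|$ contains no critical value of $H$. We number the $d$ inverse branches of $H$ on each such disc, and give $z$ the number of its branch. If $z,z'$ are regular points of the same kind in the same ball, then Sections \ref{balls} and \ref{radii} give
\begin{equation}\label{same}
\psi_z(\|z,z'\|)=\|F(z),F(z')\|\quad\text{if the letters agree.}
\end{equation}
Folds with different letters are at distance $\max(\zeta(z),\zeta(z'))$. Jumps with different letters are at distance $1$, as are a jump and a fold.

For a root $s$ of $C_n$, define $\beta_j$ by $z_j\in B_{\beta_j}$, and let $a_j$ be the letter of $z_j$. This is a word in the sense of \ref{words}.

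We choose the numbering separately for each $T$. There are at most $(d-1)d^{m-1}$ values of $T$ for which the first jump is at $qm$. There are exactly that many possibilities for $a_q,a_{2q},\dots,a_{qm}$. The classes involved are distinct, so these letters can be prescribed freely. We may therefore arrange that \emph{a word with a jump determines $T$ by its part up to the first jump}.

After its first $q$ entries, a word splits into \emph{blocks}, each starting at an index with $\beta_j=0$. There are $d$ possible blocks starting at a fold, all of length $q$. There are $d-1$ starting at a jump for each length $1,\dots,q-1$. So the generating function for the number of words is
$$\frac{x^q}{1-dx^q-(d-1)(x+\dots+x^{q-1})}=\frac{x^q(1-x)}{(1-x^q)(1-dx)}=\sum_n\nu_q(n)x^n .$$
Thus \emph{there are as many words of length $n$ as roots of $C_n$ in $\Delta$}.

If $p$ and $p'$ are periods of a word, so is their greatest common divisor. Hence a word with least period $p$ has a \emph{core} in $\mathcal W_q(p)$, formed by its first $p$ entries. Each element of $\mathcal W_q(p)$, for $p\mid n$, is the core of exactly $d^{n/p-1}$ words of length $n$. These are obtained by choosing the letters at the nonzero multiples of $p$.

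\section{The meaning of the recursion}\label{meaning}
Let $s$ be a root of $C_n$, with indices taken modulo $n$. Define radii by
$$\rho_0(j)=1,\qquad\rho_{k+1}(j)=\psi_j^{-1}(\rho_k(j+1)).$$
They decrease to the largest solution $\rho(j)\le1$ of $\psi_j(\rho(j))=\rho(j+1)$. This is positive, since $\psi_0(r)=r^d$. By induction on $k$, using the mapping of open balls in \ref{radii},
\begin{equation}\label{cons}
\|z_i,z_j\|<\rho_k(j)\quad\Longrightarrow\quad\rho_k(i)=\rho_k(j).
\end{equation}
We claim that
\begin{equation}\label{geom}
\eps^{\delta_k(i,j)}=\max\{\|z_i,z_j\|,\rho_k(i),\rho_k(j)\}.
\end{equation}
The inductive step is immediate except for two folds. In that case put
$$K'=\eps^{\delta'},\qquad K=\max\{\zeta_i^d,\zeta_j^d,\rho_k(i+1),\rho_k(j+1)\}\ge K' .$$
By (\ref{cons}), $K=\eps^\tau$. If $K'=K$, or if the letters differ, then the right side of (\ref{geom}) for $k+1$ is $K^{1/d}$. If $K'<K$ and the letters agree, then $\zeta_i^d=\zeta_j^d=K$, and it is $K'K^{(1-d)/d}$. This is (\ref{rec}).

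Now suppose that the orbit has a jump. Then $\rho(j)<1$ and $\rho(j)<\rho_k(j)$ for all $j,k$. By (\ref{cons}), the balls $P_j=D(z_j,\rho(j))$ are pairwise equal or disjoint. Let $p>0$ be least with $c_1\in P_p$. The sequence $P_j$ has period $p$, and $F^{p-1}:P_1\to P_p$ is a similarity. So
\begin{equation}\label{rho}
\rho(0)^{d-1}\Lambda_{p-1}=1,\qquad \Lambda_j>1\quad(qm\le j<p).
\end{equation}
The inequality holds because otherwise Lemma \ref{growth} would give a shorter cycle of balls through $c_1$, contained in the $P_j$ by maximality.

\begin{lemma}\label{period}
If the orbit has a jump, then $p$ is the least period of its word. For folds with $p\nmid j$ we have $\zeta_j=\eps^{\ell_j}$, where $\ell_j$ is computed from the core. Also $\rho(0)=\eps^{\ell_0}$, and $\zeta_j=\rho(0)$ whenever $p\mid j$ and $z_j\ne c_1$.
\end{lemma}
\begin{proof}
The letter is constant on $P_j$ when $p\nmid j$, so $p$ is a period. Let $p'$ be any period. By induction on $k$, the number $\delta_k(i,j)$ depends only on $i$ and $j$ modulo $p'$, and can be computed from the first $p'$ entries. Indeed, if $p'\mid i$ then $\delta'=\tau$ in (\ref{rec}), because $\delta_k(1,1)\ge\delta_k(1,j+1)$ by (\ref{geom}). So the letter $a_i$ plays no part. Hence $\delta_k(p',0)=\delta_k(0,0)$, which gives $z_{p'}\in P_0$ and $p\mid p'$.

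If $p\nmid j$ is a fold, then $\zeta_j$ exceeds $\rho(j)$ and $\rho(0)$. So $\eps^{\delta_k(j,0)}=\zeta_j$ for all large $k$. Also $\eps^{\delta_k(0,0)}\to\rho(0)$. Finally, if $p\mid j$ and $z_j\neq c_1$, then $\zeta_j\le\rho(0)$, and equality follows from (\ref{rho}) and $\Lambda_j\ge1$ within the exact period.
\end{proof}

For such roots, formula (\ref{l0}) is a restatement of (\ref{rho}). For an orbit with no jump, the core has length $q$, all $\ell_j$ are $0$, and $\zeta_j=1$ at all folds other than $c_1$.

\begin{lemma}\label{count}
If $p\mid n$, each element of $\mathcal W_q(p)$ is the core of exactly $d^{n/p-1}$ roots of $C_n$ in $\Delta$.
\end{lemma}
\begin{proof}
The numbers of roots and words are equal, so it is enough to prove the upper bound.

If the core has no jump, then $p=q$ and $G^{n/q}(0)=0$. There are at most $d^{n/q-1}$ such values of $T$. Each determines the exact period and the leading terms in Lemma \ref{ram}, and hence the root.

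Now let $s,s'$ be roots with the same core, which has a jump. They have the same $T$, so $r=\|s,s'\|<1$. We show that $r\le\rho(1)$. Put $D_j=\|z_j,z_j'\|$. By (\ref{S0}), the point $z_{qm}$ depends isometrically on the parameter throughout the class of $s$. So $D_{qm}=r$. Since $F_{s'}-F_s=s'-s$, equation (\ref{same}) gives
$$\psi_j(D_j)\le\max(D_{j+1},r)\qquad(qm\le j<p).$$
By (\ref{rho}), $\psi_j\circ\dots\circ\psi_1(r)\ge\Lambda_jr>r$ in this range, if $r>0$. So by induction $D_p\ge\psi_{p-1}\circ\dots\circ\psi_1(r)$. On the other hand $D_p\le\rho(0)$, because $\rho(0)$ depends only on the core. Hence $r\le\rho(1)$.

It remains to bound the number of roots in the parameter ball $D(s,\rho(1))$. We have $\rho(j)\ge\rho(1)$ for all $j$. So, for every $s'$ in this ball, $F_{s'}$ maps $P_j$ into $P_{j+1}$. Rescale these balls and the parameter ball to unit discs, using the coordinate $Z$ in $B_0$. Then each $z_j$ reduces to a polynomial in the parameter.

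The step from $j$ to $j+1$ reduces to a map of degree $d$ if $p\mid j$, and of degree $1$ otherwise, plus a term which is at most linear in the parameter. By (\ref{S0}) and (\ref{rho}), the reduction of $z_p$ has degree exactly $1$. So that of $z_n$ has degree $d^{n/p-1}$. This is the number of roots in the ball.
\end{proof}

\section{Proof of the formula for $N$}
By Lemma \ref{count} and M\"obius inversion, a word $\mathbf a\in\mathcal W_q(p)$ is the core of one root of exact period $p$ in each disc of type $q$. If $n>p$ is a multiple of $p$, it is the core of
$$\sum_{k\mid n/p}\mu\Bigl(\frac n{pk}\Bigr)d^{k-1}=(d-1)\,\nu(n/p)$$
roots of exact period $n$. By Lemmas \ref{ram} and \ref{period}, $e(s)=e(\mathbf a)$ in the first case and $e(s)=e^+(\mathbf a)$ in the second. There are $\varphi(q)$ discs of type $q$. So (\ref{Nsum}) gives the formula of Theorem \ref{B}.

\section{Proof that $N(V_n)=o(d^n)$}
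Words which are not primitive contribute $O(nd^{n/2})$, by (\ref{total}). Types $q>Q$ contribute $O(Qd^{n-Q})$. So it suffices to fix $q$ and show that $e(\mathbf a)\to\infty$ in probability, for a uniformly random word of length $n$. We have $\nu_q(n-L)/\nu_q(n)\to d^{-L}$. So in the limit the blocks are independent, and a block of length $L$ has probability $d^{-L}$.

For $l>0$ with $\beta_l=0$, put $L_l=\delta_{l-1}(1,1)$, so that $\eps^{L_l}=\rho_{l-1}(1)$. This depends only on the blocks before $l$. Say that a fold $j>0$ \emph{repeats} $l$ if:
\begin{itemize}
\item the entries at $j+1,\dots,j+l-1$ equal those at $1,\dots,l-1$;
\item $\beta_{j+l}=0$, and exactly one of $l$ and $j+l$ is a jump.
\end{itemize}
Then $\|z_{j+l},z_l\|=1$. Applying (\ref{same}) backwards gives
$$\|z_{j+1},z_1\|=\rho_{l-1}(1)=\rho_{l-1}(j+1).$$
So $\ell_j=L_l/d$ and $\rho_l(j)=\zeta_j$.

Call $j$ \emph{unbordered} if no proper nonempty suffix of $\beta_1\dots\beta_j$ is a prefix. In that case $\rho_{j-i}(i)\le\zeta_i$ at every fold $0<i<j$. For otherwise $\|z_{i+1},z_1\|<\rho_{j-i-1}(i+1)$, and then $\beta_{i+k}=\beta_k$ for $1\le k\le j-i$. So $\psi_{j-1}\circ\dots\circ\psi_1$ is linear on $[0,\rho_{j-1}(1)]$. If $j$ also repeats $l$, we obtain
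$$L_{j+l}-L_j=\ell_j=L_l/d .$$

Since $\beta_1=1$, an index at which a run of zeros of $\beta$ reaches a record length is unbordered. In the limiting process there are almost surely infinitely many such indices. For fixed $l$, each has a fixed positive conditional probability of being a fold which repeats $l$. So almost surely every $l$ is repeated at an unbordered fold.

The group $\Gamma$ generated by the $L_l$ then contains $\Gamma/d$, and $\Gamma/d$ lies in the group generated by the $\ell_j$. Also $1\in\Gamma$, since $L_l=1$ just after the first jump block. So the $\ell_j$ have unbounded denominators. Given any bound, with probability close to $1$ a prefix of bounded length forces $e(\mathbf a)$ to exceed it. This completes the proof of Theorem \ref{B}. \qed

\section{Proof of Theorem \ref{C}}
The first expression for $g(V_n)$ follows from Theorems \ref{A} and \ref{B}. Uniformly in $q$ and $j$,
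$$\nu_q(j)=\frac{(d-1)d^{j-1}}{d^q-1}+O(1).$$
Using this for $q\le\min(j,k)$, and $\nu_q(j)\nu_q(k)=0$ for larger $q$, we obtain
$$I(j,k)=(d+1)\kappa_d\,d^{j+k}+O(d^j+d^k).$$
Hence $\eta(n)=\kappa_d\,nd^n+O(d^n)$, which gives the second expression.

Let $X$ be a component. Every root satisfies $|x_j|\ge|u|$, since $z_j$ is regular. By (\ref{zeros}), each $x_j$ has at least $\nu(X)$ zeros on $\widetilde X$. So
\begin{equation}\label{etalow}
\eta(X)\ge\frac{n-1}{d+1}\,\nu(X).
\end{equation}
Summing over components shows that $\kappa_d>0$.

The function $x_2-v$ has no zeros on $\widetilde X$. At a root, $\log|x_2-v|$ is $1/d$ if $q=2$, and $-(d-1)/(2d)$ if $q\ge3$. By (\ref{zeros}), the roots with $q\ge3$ make up the proportion $2/(d+1)$ of all roots of $\widetilde X$. They have $e(s)\ge2$, so $N(X)\le d\,\nu(X)/(d+1)$. Combining this with (\ref{chiX}) and (\ref{etalow}) gives the bound on $g(X)$. \qed

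\section{The examples}
Let $d=2$. For $n\le6$ all the $\ell_j$ are integers, so $N(V_n)=\frac23\nu(n)$. For $n=7$, the primitive words with a nonzero $\ell_j$, $j\neq0$, have $q=2$, and $\beta_1\dots\beta_6$ is $100100$ or $100010$. There are four of them, each with one $\ell_j=\frac12$, so $N(V_7)=42-2$. For $n=8$ there are twelve such words, and $N(V_8)=80-6$.

These counts can be checked against Theorem \ref{A}. Applying (\ref{zeros}) to the $x_j$ gives
$$\eta(n)=\frac{n-1}{d+1}\,\nu(n)+\sum_s\sum_j\log_\eps\zeta_j,$$
where $j$ runs over the folds with $0<j<n$. For $n=6$, $7$ and $8$, including the roots whose words are not primitive, the right side is $45+1$, $126+2$ and $280+10$. These are the values of $\eta$ in \ref{table}.

\backmatter
\end{document}
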